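\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\hpimot}{\hat{\pi}^{\R}}
\newcommand{\hpiC}{\hat{\pi}^{\C}}
\newcommand{\hpieq}{\hat{\pi}^{\Z/2}}
\newcommand{\pimot}{\pi^{\R}}
\newcommand{\pieq}{\pi^{\Z/2}}
\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\KOeq}{\widetilde{KO}_{\Z/2}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sing}{Sing}

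\begin{document}

\title[Stable stems beyond the isomorphism range]
{$\Z/2$-equivariant and $\R$-motivic stable stems beyond the isomorphism range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the kernel of the realization map
$\hpimot_{s,w} \ra \hpieq_{s,w}$ between $2$-complete stable stems
when $2w-s \leq 6$ or $5w-3s \geq 4$, and we compute it modulo $\eta$-power
torsion in every bidegree. We also find the cokernel when $2w-s=5$, and we
obtain two infinite families of isomorphisms outside the range of Belmont,
Guillou, and Isaksen. In positive weights we prove integral versions.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the comparison of $\R$-motivic and $\Z/2$-equivariant
stable stems that was begun by Dugger and Isaksen \cite{DI}. Passing from a
real variety to its complex points, with the conjugation action, gives a
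homomorphism
\begin{equation}
\label{eq:compare}
\hpimot_{s,w} \ra \hpieq_{s,w}
\end{equation}
between the homotopy groups of the $2$-completed sphere spectra. Here $s$ is
the stem and $w$ is the weight. The groups with $s-w=c$ form the $c$th
Milnor-Witt stem. Our subject is the behavior of (\ref{eq:compare}) outside
the region where it is known to be an isomorphism.

\subsection{Earlier work}

The main theorem of \cite{DI} says that (\ref{eq:compare}) is an isomorphism
if $s \geq 3w-5$ or $s \leq -1$. Belmont, Guillou, and Isaksen improved the
first inequality. Together, these give the best general result that we know.

\begin{thm}[\cite{DI}, {\cite[Theorem 1.1]{BGI}}]
\label{thm:known}
The map (\ref{eq:compare}) is an isomorphism if $s \leq -1$, or if
$2w-s \leq 4$ and $(s,w) \neq (0,2)$. It is injective if $2w-s=5$.
\end{thm}

Surjectivity fails in the bidegrees $(8k+1,4k+3)$ \cite{BGI}. So the
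half-plane $2w-s \leq 4$ cannot be enlarged, and a sharper theorem has to
depend on the arithmetic of $s$ and $w$.

Guillou and Isaksen computed $\hpieq_{s,w}$ for $s \leq 25$ and
$-1 \leq s-w \leq 7$ \cite{GI24}. This finite range includes the first few
cases of our results. They also point out that the $\eta$-periodic motivic
classes in positive Milnor-Witt stems, found in \cite{GI16}, have no
$\eta$-periodic equivariant counterparts. Each such family therefore realizes
to zero eventually, and we will find the exact bidegrees in which the kernel
first meets these families. Related $v_1$-periodic calculations appear in
\cite{BIK} on the motivic side and in \cite{Bal} on the equivariant side.
Behrens and Shah \cite{BS}, and Burklund, Hahn, and Senger \cite{BHS},
describe realization as a localization. Heller and Ormsby \cite{HO} carried
the method of \cite{DI} over to odd primes and to uncompleted groups.

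\subsection{The comparison}

Write $\nu$ for the $2$-adic valuation, and set
\[
e(n) = \# \{\, i : 5 \leq i \leq n,\ \ i \equiv 1,5,6,7 \pmod 8 \,\}.
\]
If $s-w = 4k-1$ with $k \geq 1$, define
\[
\kappa(s,w) = \min \{\, \nu(8k),\ e(2w-s-1) \,\}.
\]
In all other bidegrees, define $\kappa(s,w)=0$. Our main result is as follows.

\begin{thm}
\label{thm:main}
Let $K_{s,w}$ be the kernel of the map $\hpimot_{s,w} \ra \hpieq_{s,w}$.
\begin{enumerate}[(a)]
\item
The map is an isomorphism in the bidegrees
\[
(8k+5,\ 4k+5) \text{ for } k \geq 1, \qquad
(6 \cdot 2^t-2,\ 3 \cdot 2^t+2) \text{ for } t \geq 2.
\]
\item
Suppose that $2w-s=5$ and $s>0$, and that $(s,w)$ is not listed in (a). Then
the cokernel is cyclic. Its order is $2$ if $s \equiv 1 \pmod 4$, is $4$ if
$s=3$, and is $2^{\nu(s+1)+1}$ otherwise.
\item
If $2w-s \leq 6$ or $5w-3s \geq 4$, then $K_{s,w}$ is cyclic of order
$2^{\kappa(s,w)}$.
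\item
In every bidegree, the quotient of $K_{s,w}$ by its subgroup of $\eta$-power
torsion elements is cyclic of order $2^{\kappa(s,w)}$.
\end{enumerate}
\end{thm}

The families in (a) lie on the lines $2w-s=5$ and $2w-s=6$, so both are
outside the isomorphism range of Theorem \ref{thm:known}. Part (c) extends
injectivity to the line $2w-s=6$, with the exception of exactly the bidegrees
$(8k+4,4k+5)$ for $k \geq 1$. It also determines the kernel completely for
$s \leq 28$, and in all stems of the Milnor-Witt stems $c \leq 10$ (see
Corollary \ref{cor:MW}).

\begin{ex}
In the seventh Milnor-Witt stem, the kernel is zero for $s \leq 19$. It is
$\Z/2$ for $s=20$, is $\Z/4$ for $s=21$, is $\Z/8$ for $s=22$ and $s=23$, and
is $\Z/16$ for all $s \geq 24$. Table \ref{tab:kernel} gives more values.
\end{ex}

In positive weights, completion can be dispensed with.

\begin{thm}
\label{thm:integral}
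Let $w \geq 1$, and consider the map $\pimot_{s,w} \ra \pieq_{s,w}$ of
uncompleted groups.
\begin{enumerate}[(a)]
\item
It is an isomorphism if $2w-s \leq 4$ and $(s,w) \neq (0,2)$, and also in the
bidegrees $(8k+5,4k+5)$ for $k \geq 1$.
\item
In the other bidegrees with $2w-s=5$ and $s>0$, its cokernel is cyclic. The
order is $2$ if $s \equiv 1 \pmod 4$, is $12$ if $s=3$, and is otherwise the
order of the classical image of $J$ in stem $s$.
\item
Parts (c) and (d) of Theorem \ref{thm:main} hold for its kernel.
\end{enumerate}
\end{thm}

Two questions remain open. We do not compute the $\eta$-power torsion of the
kernel in the wedge where $2w-s \geq 7$ and $5w-3s \leq 3$. Integrally, such
torsion does occur (see Remark \ref{rem:sharp}). Nor do we compute the cokernel
for $2w-s \geq 6$, except in the second family of Theorem \ref{thm:main}(a).

The proof concentrates on the third term in the long exact sequence of
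(\ref{eq:compare}). Section \ref{sec:relative} expresses its first non-zero
groups in terms of the Adams-Novikov $E_2$-page. Section \ref{sec:eta} shows
that there is no $\eta$-power torsion when $5w-3s \geq 4$. The central step is
a pair of matching bounds on the $\eta$-periodic part of the kernel. The lower
bound, in Section \ref{sec:J}, comes from the equivariant Adams conjecture. The
upper bound, in Section \ref{sec:KQ}, comes from Hermitian $K$-theory. Sections
\ref{sec:homotopy} and \ref{sec:integral} assemble the results.

\subsection{Notation}

A hat indicates the homotopy groups of a $p$-completed spectrum, where $p=2$
unless we say otherwise. For the finite motivic complexes that we use, the
$2$-complete groups are the targets of the Adams spectral sequence
\cite[Theorem 1]{HKO}, so our groups are those of \cite{DI} and \cite{BGI}.
\begin{itemize}
\item
$S$ is the sphere spectrum, and $C\eta$, $C\rho$, $C\tau$ are the cofibers of
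$\eta$, $\rho$, $\tau$.
\item
$\hpiC_{s,w}$ and $\hpi_s$ are the $\C$-motivic and classical stable stems.
\item
$K_{s,w}$ and $K^{\C}_{s,w}$ are the kernels of realization over $\R$ and
over $\C$.
\item
$R_{s,w}$ and $T_{s,w}$ are the relative groups of realization over $\R$ and
over $\C$, defined in Section \ref{sec:relative}.
\item
$E^{s,f} = \Ext^{f,s+f}_{BP_*BP}(BP_*,BP_*) \otimes \Z_p$ is the
Adams-Novikov $E_2$-page in stem $s$ and filtration $f$.
\item
The \emph{line $d$} is the set of bidegrees with $2w-s=d$.
\item
For a bigraded module $M$, the group $\eta^{-1}M_{s,w}$ is the colimit of the
groups $M_{s+i,w+i}$ under multiplication by $\eta$.
\end{itemize}

We use some standard facts without further comment. By work of Morel
\cite{Mo}, the motivic stable stems vanish for $s<w$, and $\pimot_{w,w}=\Z$ for
$w \geq 1$. The elements $\eta \in \pimot_{1,1}$ and
$\rho \in \pimot_{-1,-1}$ satisfy $2\eta = \rho\eta^2$ and
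$2\rho = \rho^2\eta$. The group $\pieq_{s,w}$ is finitely generated, and it is
finite unless $s=0$ or $s=w$.

\section{Relative homotopy groups}
\label{sec:relative}

Let $\Real$ denote equivariant realization, and let $\Sing$ be its right
adjoint. For an $\R$-motivic spectrum $X$, let $D(X)$ be the cofiber of the
unit $X \ra \Sing \Real X$. Versions of this construction appear in \cite{BS}
and \cite{Ma}. The functor $D$ preserves colimits because $\Real$ preserves
compact objects. The projection formula gives
$D(X) \wedge Y \simeq D(X \wedge Y)$ for dualizable $Y$.

Set $R_{s,w}(X) = \hpimot_{s,w} D(X)$ and $R_{s,w} = R_{s,w}(S)$. Since
$\Sing$ commutes with completion, there is a long exact sequence
\begin{equation}
\label{eq:R}
\cdots \ra \hpimot_{s,w} X \ra \hpieq_{s,w} \Real X \ra R_{s,w}(X)
\xrightarrow{\partial} \hpimot_{s-1,w} X \ra \cdots.
\end{equation}
In particular, $K_{s,w} = \partial R_{s+1,w}$. The same construction for the
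$\C$-motivic sphere gives, at any prime, a long exact sequence
\begin{equation}
\label{eq:T}
\cdots \ra \hpiC_{s,w} \ra \hpi_s \ra T_{s,w}
\xrightarrow{\partial} \hpiC_{s-1,w} \ra \cdots.
\end{equation}

We need two groups of known facts. The first can be found in \cite{MRW} and
\cite[Chapters 4 and 5]{Ra}.

\begin{thm}
\label{thm:ANSS}
\mbox{}
\begin{enumerate}[(a)]
\item
$E^{0,0}=\Z_p$. Every other $E^{s,f}$ is finite, and it vanishes unless
$s \geq 1$, $f \geq 1$, and $2p-2$ divides $s+f$.
\item
For odd $p$, the group $E^{s,1}$ consists of permanent cycles and is isomorphic
to the $p$-part of the image of $J$ in stem $s$.
\item
Let $p=2$, and let $s>0$ be odd. Then $E^{s,1}$ is cyclic, of order $2$ if
$s \equiv 1 \pmod 4$, of order $4$ if $s=3$, and of order $2^{\nu(s+1)+1}$
otherwise. The permanent cycles have index $2$ if $s \equiv 3,5 \pmod 8$ and
$s \neq 3$, and index $1$ otherwise.
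\item
In the situation of (c), no power of $\alpha_1 \in E^{1,1}$ annihilates a
generator of $E^{s,1}$ if $s \neq 3$. If $s \equiv 7 \pmod 8$, then a generator
of the image of $J$ is detected by a generator of $E^{s,1}$.
\end{enumerate}
\end{thm}

The second holds at every prime; see \cite[Chapter 6]{Is}, \cite{GWX}, and
\cite{Ps}.

\begin{thm}
\label{thm:Ctau}
Complex realization is the localization of $\hpiC_{*,*}$ at
$\tau \in \hpiC_{0,-1}$. There is a ring isomorphism
$\hpiC_{s,w} C\tau \cong E^{s,2w-s}$, under which $\eta$ reduces to $\alpha_1$
when $p=2$. The image of $\hpiC_{s,w}$ in this group is the subgroup of
permanent cycles. The realization of $x \in \hpiC_{s,w}$ has Adams-Novikov
filtration at least $2w-s$, and it is represented in that filtration by the
reduction of $x$.
\end{thm}

The element $\tau$ acts invertibly on the middle terms of (\ref{eq:T}).
Reducing modulo $\tau$, we obtain exact sequences
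\begin{equation}
\label{eq:tau}
T_{s+1,w-1} \ra E^{s,d-2} \ra T_{s,w} \xrightarrow{\tau} T_{s,w-1}
\ra E^{s-1,d-1},
\end{equation}
where $d=2w-s$.

\begin{lemma}
\label{lem:T}
Let $p$ be any prime, and let $d=2w-s$.
\begin{enumerate}[(a)]
\item
$T_{s,w}$ is zero if $s<0$, if $s=0$ and $w \leq 0$, or if $s>0$ and
$d \leq 2$.
\item
$T_{s,w}$ is finite if $s>0$, and $T_{0,w} = \Z_p$ if $w \geq 1$.
\item
$T_{s,w} \cong E^{s,d-2}$ if $s>0$ and $d$ is $3$ or $4$.
\item
If $s \geq 0$ and $d=4$, then $K^{\C}_{s,w}$ is isomorphic to the quotient of
$E^{s+1,1}$ by the permanent cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $T_{s,w}$ is annihilated by a power of $\tau$. By
(\ref{eq:tau}), the kernels of the powers of $\tau$ filter $T_{s,w}$ by
subquotients of the groups $E^{s,d-2j}$ with $j \geq 1$. Theorem
\ref{thm:ANSS}(a) now gives (a) and the finiteness in (b). For $w \geq 1$, the
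sequence (\ref{eq:T}) gives $T_{0,w} \cong \hpi_0$. Part (c) follows from (a)
and (\ref{eq:tau}).

In (d), we have $T_{s+1,w-1}=0$, so realization is injective on
$\hpiC_{s,w-1}$. Therefore $K^{\C}_{s,w}$ is the kernel of $\tau$ on
$\hpiC_{s,w}$. This is the cokernel of the reduction map
$\hpiC_{s+1,w-1} \ra E^{s+1,1}$.
\end{proof}

From now until Section \ref{sec:integral}, the prime is $2$.

\begin{lemma}
\label{lem:rho}
There are exact sequences
\begin{gather*}
R_{s,w-1} \ra T_{s,w-1} \xrightarrow{\delta} R_{s,w}
\xrightarrow{\rho} R_{s-1,w-1}, \\
\hpimot_{s,w-1} \ra \hpiC_{s,w-1} \xrightarrow{\delta} \hpimot_{s,w}
\xrightarrow{\rho} \hpimot_{s-1,w-1}.
\end{gather*}
The second begins with extension of scalars, and
$\partial\delta = \pm\delta\partial$.
\end{lemma}

\begin{proof}
Let $W$ be the dual of $\Sigma^\infty \operatorname{Spec} \C_+$. Its
realization is the dual of $\Z/2_+$. Smashing the cofiber sequence
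$S \ra \Sing\Real S \ra D(S)$ with $W$ yields (\ref{eq:T}) on completed
homotopy groups. Since $\rho$ vanishes in $\hpiC_{*,*}$, the canonical map
$S \ra W$ extends after completion to a map $u \colon C\rho \ra W$. By
\cite[Theorem 3.4]{BI} (see also \cite{BS}), $u$ is an isomorphism on
$\hpimot_{*,*}$. This gives the second sequence.

Equivariantly, the map $S \ra C\rho$ is itself the canonical map to the dual of
$\Z/2_+$. So $\Real u$ is an endomorphism, under $S$, of the completed dual of
$\Z/2_+$. Such an endomorphism is an element of augmentation $1$ in the local
ring $\Z_2[\Z/2]$, so it is invertible. By the projection formula,
$(\Sing\Real S) \wedge u$ is an equivalence after completion. The five lemma
shows that $D(S) \wedge u$ identifies $\hpimot_{*,*}(D(S) \wedge C\rho)$ with
$T_{*,*}$, compatibly with $\partial$. This gives the first sequence and the
relation.
\end{proof}

\begin{prop}
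\label{prop:R}
Let $d=2w-s$.
\begin{enumerate}[(a)]
\item
$R_{s,w}$ is zero if $s<0$, or if $d \leq 4$ and $(s,w) \neq (0,2)$.
\item
$R_{s,w}$ is finite if $s \geq w$.
\item
If $d=5$ and $s>0$, then $\delta$ is an isomorphism from
$T_{s,w-1} \cong E^{s,1}$ to $R_{s,w}$.
\item
If $d=6$ and $s>0$, then $|R_{s,w}| \leq |E^{s,2}| \cdot |E^{s-1,1}|$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Theorem \ref{thm:known} and the vanishing of
$\hpimot_{0,2}$. If $s \geq w$, then $T_{s,w-1}$ is finite by Lemma
\ref{lem:T}. So (b) follows from Lemma \ref{lem:rho} by induction on $s$, with
$s-w$ fixed.

In (c), the groups $R_{s,w-1}$ and $R_{s-1,w-1}$ lie on the lines $3$ and $4$.
They vanish, except that the second is $R_{0,2}$ when $s=1$. In that case,
$R_{1,3} \cong \hpieq_{1,3}$ is finite and $R_{0,2} \cong T_{0,1} = \Z_2$ is
torsion-free, so the map $\rho$ is still zero. Part (d) follows from (c), Lemma
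\ref{lem:T}(c), and Lemma \ref{lem:rho}.
\end{proof}

\section{The $\eta$-periodic range}
\label{sec:eta}

The $\eta$-periodic motivic groups are known.

\begin{thm}[\cite{GI16}; see also \cite{BH}]
\label{thm:eta}
The group $\eta^{-1}\hpimot_{s,w}$ is $\Z_2$ if $s=w$. It is cyclic of order
$2^{\nu(8k)}$ if $s-w=4k-1$ with $k \geq 1$, and it is zero otherwise.
\end{thm}

We need a range in which inverting $\eta$ has no effect. The argument below
adapts one of Andrews and Miller \cite{AM} for the Adams-Novikov $E_2$-page.

\begin{lemma}
\label{lem:Ceta}
The group $\hpimot_{s,w} C\eta$ is zero if $5w-3s \geq 3$.
\end{lemma}

\begin{proof}
It suffices to show that the Adams $E_2$-page of $C\eta$ is concentrated in
degrees with $5w-3s \leq 2$. The cobar complex is finite in each degree. Filter
it by powers of $\rho$, and then by powers of $\tau$. Multiplication by $\rho$
or by $\tau$ decreases $5w-3s$, so it suffices to consider the cobar complex
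modulo $(\rho,\tau)$.

Modulo $(\rho,\tau)$, the dual Steenrod algebra is an extension of Hopf
algebras, with subalgebra $P=\F_2[\xi_1,\xi_2,\ldots]$ and with quotient the
exterior algebra on $\tau_0,\tau_1,\ldots$. The homology of $C\eta$ becomes a
comodule $M$ with basis in bidegrees $(0,0)$ and $(2,1)$, joined by $\xi_1$.
The Cartan-Eilenberg spectral sequence begins with
\[
\Ext_P(\F_2,\ \F_2[q_0,q_1,\ldots] \otimes M),
\]
where $q_i$ has stem $2(2^i-1)$ and weight $2^i-1$. A class of weight $w$ in
$\Ext^f_P$ therefore has stem $s=2w-f$, so $5w-3s = 3f-w$.

When graded by weight, $P$ is the classical dual Steenrod algebra. The dual of
$M$ is free over the exterior algebra on $\mathrm{Sq}^1$, and hence so is its
tensor product with any module. Adams' vanishing theorem
\cite[Theorem 2.1]{Ad66} applies to non-negatively graded modules with this
freeness property. It says that $\Ext^{f,w}$ vanishes for $w$ less than $12j$,
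$12j+2$, $12j+4$, or $12j+7$, according as $f$ is $4j$, $4j+1$, $4j+2$, or
$4j+3$. Apply this to each homogeneous part of $\F_2[q_0,q_1,\ldots]$. Every
non-zero class then satisfies $w \geq 3f-2$, as required.
\end{proof}

\begin{prop}
\label{prop:periodic}
The map $\hpimot_{s,w} \ra \eta^{-1}\hpimot_{s,w}$ is an isomorphism if
$5w-3s \geq 4$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Ceta}, the outer terms vanish in the exact sequence
\[
\hpimot_{s+2,w+1} C\eta \ra \hpimot_{s,w} \xrightarrow{\eta}
\hpimot_{s+1,w+1} \ra \hpimot_{s+1,w+1} C\eta.
\]
The bidegree $(s+1,w+1)$ again satisfies the hypothesis.
\end{proof}

\section{The equivariant $J$-homomorphism}
\label{sec:J}

In this section we construct elements of $K_{s,w}$. Let $\sigma$ be the sign
representation. For a finite based $\Z/2$-complex $X$, there are homomorphisms
\[
U \colon \KOeq(X) \ra \rKO(X), \qquad
\chi \colon \KOeq(X) \ra \rKO(X^{\Z/2}).
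\]
The first forgets the action. The second restricts a bundle to the fixed
points, where it splits as $V_+ \oplus (\sigma \otimes V_-)$, and then takes
$V_+ - V_-$. Both commute with the Adams operation $\psi^3$.

The pair $(U,\chi)$ is rationally injective. Indeed, $(1+\sigma)x$ is the
transfer of $U(x)$. If $\chi(x)=0$, then $(1-\sigma)x$ comes from the free
based complex $X/X^{\Z/2}$, on which $1-\sigma$ acts nilpotently. Since
$(1-\sigma)^2=2(1-\sigma)$, it follows that $(1-\sigma)x$ is torsion.

The next lemma is essentially the $K$-theory calculation behind Landweber's
theorem on the fixed-point degrees of equivariant maps \cite{La}. We write
$\eta^n$ also for the Hurewicz image of $\eta^n$ in $\KOeq(S^{n,n})$.

\begin{lemma}
\label{lem:KO}
Let $n \geq 1$. The group $\KOeq(S^{n,n})$ is torsion-free. It contains an
element $g_n$ such that $U(g_n)$ is torsion and $\eta^n = 2^{e(n)} g_n$.
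\end{lemma}

\begin{proof}
The unit sphere in $n\sigma$ has orbit space $\R P^{n-1}$, so there is an exact
sequence
\[
KO^{-1}_{\Z/2}(*) \ra KO^{-1}(\R P^{n-1}) \ra \KOeq(S^{n,n})
\ra RO(\Z/2) \ra KO(\R P^{n-1}).
\]
For the first claim, it suffices to show that the cokernel $A$ of the first map
is torsion-free. The Atiyah-Hirzebruch spectral sequence for
$KO^{-1}(\R P^{n-1})$ involves the groups $H^i(\R P^{n-1};\pi_{i+1}KO)$. The
terms with $i=0$ and $i=1$ come from the elements $\eta_{\mathrm{top}}$ and
$\eta_{\mathrm{top}}(1-\sigma)$ of the finite group $KO^{-1}_{\Z/2}(*)$. The
terms with $i=8j$ and $i=8j+1$ for $j \geq 1$ are hit by $d_2$, because
$\mathrm{Sq}^2 x^{8j-2} = x^{8j}$ and $\mathrm{Sq}^2 x^{8j-1} = x^{8j+1}$ for
the generator $x$ of mod $2$ cohomology. The only other non-zero term is a copy
of $\Z$ with $i=n-1$, which occurs when $4$ divides $n$ and survives
rationally. So $A$ is zero or infinite cyclic.

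Let $\varphi(m)$ count the integers $0<i \leq m$ that are congruent to $0$,
$1$, $2$, or $4$ modulo $8$. By \cite[Theorem 7.4]{Ad62}, the kernel of the
last map in the sequence is generated by $2^{\varphi(n-1)}(1-\sigma)$. Hence
the image of $\chi$ in $\rKO(S^0)=\Z$ is generated by $2^{\varphi(n-1)+1}$.

Let $N$ be the subgroup of $\KOeq(S^{n,n})$ on which $U$ takes torsion values.
Then $\chi$ is injective on $N$. If $4$ does not divide $n$, then $N$ is the
whole group. If $4$ divides $n$, then $N$ is the kernel of $U$, which is the
image of restriction from $S^{n+1,n+1}$. Thus $\chi(N) = 2^{\lambda(n)}\Z$,
where $\lambda(n)$ is $\varphi(n-1)+1$ in the first case and $\varphi(n)+1$ in
the second.

The element $\eta^n$ belongs to $N$, and $\chi(\eta^n) = \pm 2^n$ because
$\eta$ has degree $\pm 2$ on fixed points. So $\eta^n$ is $2^{n-\lambda(n)}$
times a generator of $N$. Finally, $n-\lambda(n)$ and $e(n)$ both take the
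values $0,0,0,0,1,2,3,3$ for $1 \leq n \leq 8$, and both increase by $4$ when
$n$ increases by $8$.
\end{proof}

Suppose that $s > w \geq 0$. An element of $\KOeq(S^{s+1,w})$ has an
equivariant clutching function $S^{s,w} \ra O(V)$ for some large representation
$V$. Composing with $O(V) \ra \Omega^V S^V$ and subtracting the identity
defines a homomorphism
\[
J \colon \KOeq(S^{s+1,w}) \ra \pieq_{s,w}.
\]
It lifts the classical $J$-homomorphism, and it is natural for unstable maps
$S^{s',w'} \ra S^{s,w}$.

We use the following case of the equivariant Adams conjecture (\cite{FHM}; see
also \cite[Chapter 11]{tD}). If $y$ is a virtual real $\Z/2$-bundle over a
finite connected $\Z/2$-complex with connected non-empty fixed set, then
$3^m(\psi^3 y - y)$ is stably equivariantly fiber homotopy trivial for some
$m$. In particular, $J(\psi^3 y - y)$ is zero in $\hpieq_{s,w}$.

Let $k \geq 1$. The representation $4k(1+\sigma)$ has dimension $8k$ and lifts
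to the spin group. By equivariant Bott periodicity \cite{At}, there is a class
$b_k$ in $\KOeq(S^{8k,4k})$ such that multiplication by $b_k$ is an isomorphism
$\KOeq(X) \ra \KOeq(S^{8k,4k} \wedge X)$ and $U(b_k)$ generates $\rKO(S^{8k})$.
The bidegree $(8k-1,4k)$ lies on the line $1$. By Theorem \ref{thm:known},
there is a unique element
\[
\zeta_k \in \hpimot_{8k-1,4k}
\]
that realizes to $J(b_k)$.

\begin{lemma}
\label{lem:zeta}
The element $\zeta_k$ generates $\eta^{-1}\hpimot_{8k-1,4k}$. Extension of
scalars takes $\eta^3\zeta_k$ to a non-zero element of $K^{\C}_{8k+2,4k+3}$.
\end{lemma}

\begin{proof}
Let $j_k$ be the image of $\zeta_k$ in $\hpiC_{8k-1,4k}$. It realizes to a
generator of the classical image of $J$. By Theorems \ref{thm:ANSS}(d) and
\ref{thm:Ctau}, it reduces to a generator of $E^{8k-1,1}$, and $\eta^n j_k$ is
non-zero for all $n$. The realization of $\eta^3 j_k$ lies in
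$J(\rKO(S^{8k+3}))$, which is zero.

The group $\eta^{-1}\hpimot_{8k-1,4k}$ is a cyclic $2$-group. If $\zeta_k$ did
not generate it, then some $\eta^n \zeta_k$ would be divisible by $2$. Since
$2\eta=0$ in $\hpiC_{*,*}$, this would force $\eta^{n+1}j_k$ to vanish.
\end{proof}

\begin{prop}
\label{prop:lower}
Let $n \geq 1$ and $m \geq 0$. If $m+e(n) \geq \nu(8k)$, then
$2^m \eta^n \zeta_k$ realizes to zero.
\end{prop}

\begin{proof}
Consider $y = g_n b_k$ in $\KOeq(S^{8k+n,4k+n})$. This group is torsion-free by
Lemma \ref{lem:KO} and Bott periodicity. The fixed sphere is $S^{4k}$, and
$\psi^3$ acts on $\rKO(S^{4k})$ as multiplication by $9^k$. So $\chi$ takes
$\psi^3 y - 9^k y$ to zero, while $U$ takes it to a torsion element. It follows
that $\psi^3 y = 9^k y$.

The Adams conjecture gives $(9^k-1)J(y)=0$ after completion, and
$\nu(9^k-1)=\nu(8k)$. The class $\eta$ is represented by an unstable map
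$S^{3,2} \ra S^{2,1}$, so naturality gives
\[
2^m \eta^n J(b_k) = \pm 2^m J(\eta^n b_k) = \pm 2^{m+e(n)} J(y) = 0.
\qedhere
\]
\end{proof}

\section{Hermitian $K$-theory}
\label{sec:KQ}

Next we show that Proposition \ref{prop:lower} accounts for the entire
$\eta$-periodic part of the kernel. Let $KQ$ and $KGL$ be the Hermitian and
algebraic $K$-theory spectra over $\R$. We use the following facts.

\begin{enumerate}[(i)]
\item
There is an equivalence $KQ \wedge C\eta \simeq KGL$ \cite{RO}.
\item
$KGL$ realizes to Atiyah's Real $K$-theory (see \cite[Remark 1.2]{BOQ}), whose
homotopy group in bidegree $(s,w)$ is $\pi_{s-2w}KO$.
\item
$KQ$ can be built from the spheres $S^{2i,i}$, for $i \in \Z$, by extensions,
sums, retracts, and filtered colimits. This is what the proof of
\cite[Theorem 1.1]{RSO} shows. The quaternionic Grassmannians are iterated
extensions of such spheres \cite[proof of Proposition 3.1]{RSO}, and $KQ$ is a
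sequential colimit of $(2i,i)$-suspensions of
$\Sigma^\infty(\Z \times \mathrm{HGr})$.
\item
$\pimot_{s,w} KQ[\eta^{-1}]$ is $\Z$ if $4$ divides $s-w$, and is zero
otherwise. Let $kw$ be the cover of $KQ[\eta^{-1}]$ that retains the groups with
$s \geq w$. Then the unit map is part of a fiber sequence
$S[\eta^{-1}]_{(2)} \ra kw_{(2)} \ra \Sigma^{4,0} kw_{(2)}$
\cite[Theorem 1.1]{BH}.
\end{enumerate}

\begin{lemma}
\label{lem:KQ-vanish}
The group $R_{s,w}(KQ)$ is zero if $2w-s \leq 2$.
\end{lemma}

\begin{proof}
Consider the spectra $X$ such that the homotopy groups of $D(X)/2$ vanish on
all lines $d \leq 2$. Proposition \ref{prop:R}(a) shows that $S$ has this
property, and hence so does each $S^{2i,i}$. The property is preserved by the
operations in (iii), so it holds for $KQ$. The same vanishing follows for each
$D(KQ)/2^n$, and then for the limit by the Milnor sequence.
\end{proof}

\begin{lemma}
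\label{lem:KQ-detect}
Let $s-w=4k$ with $k \geq 1$. Then $\eta^{-1}R_{s,w}(KQ) \cong \Z/2^\infty$,
and the unit map $\eta^{-1}R_{s,w} \ra \eta^{-1}R_{s,w}(KQ)$ is injective.
\end{lemma}

\begin{proof}
Let $X$ be $S$ or $KQ$. Complete the cofiber sequence that defines $D(X)$, and
then invert $\eta$. Call the result $X' \ra Y' \ra D'$. On the homotopy groups
of all three terms, $2$ acts as $\rho\eta$.

The equivariant class $\eta^4$ is divisible by $\rho$, since its underlying
class is zero. Therefore $\rho$ and $2$ act invertibly on the homotopy groups
of $Y'$, and those of $Y'/2^\infty$ vanish. On the other hand, $\rho$ carries
the line $d$ to the line $d-1$. By Proposition \ref{prop:R}(a) and Lemma
\ref{lem:KQ-vanish}, every element of $R_{*,*}(X)$ is annihilated by a power of
$\rho$. So the homotopy groups of $D'$ are $2$-power torsion. We obtain
isomorphisms
\[
\eta^{-1}R_{s,w}(X) \cong \pimot_{s+1,w}(D'/2^\infty)
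\cong \pimot_{s,w}(X'/2^\infty)
\cong \pimot_{s,w}(X[\eta^{-1}]/2^\infty),
\]
which are natural for the unit $S \ra KQ$. The last one holds because
completion is an equivalence modulo $2$.

By (iv), the homotopy groups of $kw/2^\infty$ and $KQ[\eta^{-1}]/2^\infty$ in
bidegree $(s,w)$ agree and equal $\Z/2^\infty$. Also
$\pimot_{s+1,w}(\Sigma^{4,0}kw/2^\infty)$ is zero. The fiber sequence in (iv)
now gives injectivity.
\end{proof}

\begin{prop}
\label{prop:upper}
Let $k \geq 1$ and $n \geq 5$. For every $r$ in $R_{8k+n,4k+n}$, the element
$2^{e(n)}r$ is annihilated by a power of $\eta$.
\end{prop}

\begin{proof}
Let $M_i = R_{8k+i,4k+i}(KQ)$, which lies on the line $i$. Let $I_i$ be its
image in the colimit $\Z/2^\infty$ under multiplication by $\eta$. Then $I_2=0$
by Lemma \ref{lem:KQ-vanish}, and $I_{i-1} \subseteq I_i$. For $x$ in $M_i$,
the relation $2\eta x = \eta^2 \rho x$ shows that $2x$ and $\rho x$ have the
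same image in the colimit. So $2I_i \subseteq I_{i-1}$, and $I_{i-1}$ has index
at most $2$ in $I_i$.

The negative $K$-groups of $\R$ vanish. By (ii) and (\ref{eq:R}), each group
$R_{s,w}(KGL)$ on a line $i \geq 1$ is therefore $\hpi_{-i}KO$. Then (i) gives
an exact sequence
\begin{equation}
\label{eq:Wood}
M_{i-1} \xrightarrow{\eta} M_i \ra \hpi_{-i}KO.
\end{equation}
The last group vanishes for $i \equiv 1,2,3,5 \pmod 8$, so $I_i = I_{i-1}$ in
these cases. Hence the order of $I_n$ is at most $2^{f(n)}$, where
\[
f(n) = \#\{\, i : 4 \leq i \leq n,\ \ i \equiv 0,4,6,7 \pmod 8 \,\}.
\]

If $4$ does not divide $n$, then $f(n)=e(n)$, as one sees by replacing each
multiple of $4$ in this set by its successor. So $2^{e(n)}$ annihilates the
image of $r$ in $\Z/2^\infty$.

If $4$ divides $n$, then $\hpi_{-n}KO$ is torsion-free, while $r$ is torsion by
Proposition \ref{prop:R}(b). By (\ref{eq:Wood}), the image of $r$ lies in
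$I_{n-1}$. Since $f(n-1)=e(n-1)=e(n)$, it is again annihilated by $2^{e(n)}$.

In both cases, Lemma \ref{lem:KQ-detect} completes the proof.
\end{proof}

\section{Homotopy groups}
\label{sec:homotopy}

We can now prove Theorem \ref{thm:main}. The kernel comes first, because the
new isomorphisms are deduced from it.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
The quotient in question is the image of $K_{s,w}$ in
$\eta^{-1}\hpimot_{s,w}$. If $s=w$, then $K_{s,w} = \partial R_{s+1,w}$ is
finite, so its image in $\Z_2$ is zero. By Theorem \ref{thm:eta}, it remains to
consider $(s,w) = (8k-1+n,4k+n)$ with $k \geq 1$. Here $n=2w-s-1$. If
$n \leq 4$, then $K_{s,w}$ and $\kappa(s,w)$ are both zero.

Let $n \geq 5$. The image is a subgroup of a cyclic group of order
$2^{\nu(8k)}$. It is annihilated by $2^{e(n)}$, by Proposition
\ref{prop:upper}. So its order is at most $2^{\kappa(s,w)}$. By Proposition
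\ref{prop:lower}, it contains $2^m\eta^n\zeta_k$ for $m=\nu(8k)-\kappa(s,w)$.
This element has order $2^{\kappa(s,w)}$ by Lemma \ref{lem:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For $5w-3s \geq 4$, combine part (d) with Proposition \ref{prop:periodic}. For
$2w-s \leq 5$ or $s<0$, the kernel is zero by Theorem \ref{thm:known}, and
$\kappa(s,w)=0$ by part (d).

Now let $2w-s=6$ and $s \geq 0$. Proposition \ref{prop:R}(c) and Lemma
\ref{lem:rho} give
\[
K_{s,w} = \partial\delta\, T_{s+1,w-1} = \delta\, K^{\C}_{s,w-1}.
\]
By Lemma \ref{lem:T}(d) and Theorem \ref{thm:ANSS}(c), the group
$K^{\C}_{s,w-1}$ has order $2$ if $s=8k+2$ with $k \geq 1$ or if $s=8k+4$ with
$k \geq 0$. Otherwise it is zero.

If $s=8k+2$, then its non-zero element is obtained by extension of scalars, by
Lemma \ref{lem:zeta}. So $\delta$ annihilates it, and $K_{s,w}=0$. If $s=4$,
then $K_{s,w}=0$ because $w=5$ exceeds $s$. If $s=8k+4$ with $k \geq 1$, then
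$K_{s,w}$ has order at most $2$, while $\kappa(s,w)=1$. In every case, part (d)
shows that $K_{s,w}$ has order exactly $2^{\kappa(s,w)}$.
\end{proof}

The second family of isomorphisms comes from stems in which the Adams-Novikov
$2$-line is as small as possible. The whole $2$-line was computed by Shimomura
\cite{Sh}. We derive the case that we need from \cite{MRW}.

\begin{lemma}
\label{lem:2-line}
If $s=6 \cdot 2^t-2$ with $t \geq 2$, then $E^{s,2}$ has order $2$.
\end{lemma}

\begin{proof}
Write $H^f(M)$ for $\Ext^{f,s+2}_{BP_*BP}(BP_*,M)$. We use two calculations
from \cite{MRW}, which also appear in \cite[Section 5.2]{Ra}. First,
$H^1(v_1^{-1}BP_*/2)$ has dimension $2$. Second, in positive degrees the
invariants of $v_2^{-1}BP_*/(2,v_1^\infty)$ have a basis consisting of the
elements $x_i^a/v_1^j$ with $i \geq 0$, with $a$ odd, and with
$1 \leq j \leq a_i$. Here $a_0=1$, $a_1=2$, and $a_i = 3 \cdot 2^{i-1}$ for
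$i \geq 2$. The element $x_i$ has degree $6 \cdot 2^i$, and
\[
x_i = \left( v_2^4 + v_1^3v_2^3 + v_1^4v_2^{-2}v_3^2 + v_1^5v_3
\right)^{2^{i-2}} \qquad \text{for } i \geq 2.
\]

Suppose that $x_i^a/v_1^j$ has degree $s+2=6 \cdot 2^t$. Then $j=3l$, where
$2^i a = 2^t+l$. This forces $i \geq 2$ and $1 \leq l \leq 2^{i-1}$. If
$i \leq t$, then $2^i$ divides $l$, which is impossible. So $i>t$, and the
inequality $2^i a \leq 2^t+2^{i-1}$ gives $i=t+1$, $a=1$, and $l=2^t$.

The only basis element in this degree is therefore
$x_{t+1}/v_1^{3 \cdot 2^t}$. It contains the non-zero term
$v_2^{-2^t}v_3^{2^t}/v_1^{2^t}$, so it does not lie in the subcomodule
$BP_*/(2,v_1^\infty)$. Thus $H^0(BP_*/(2,v_1^\infty))$ is zero. Consequently,
$H^1(BP_*/2)$ injects into $H^1(v_1^{-1}BP_*/2)$ and has dimension at most $2$.

The group $H^1(BP_*/2)$ is an extension of the elements of order at most $2$ in
$E^{s,2}$ by $E^{s+1,1}/2 \cong \Z/2$. It follows that the finite $2$-group
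$E^{s,2}$ is cyclic. Let $z$ be the product of $\alpha_1$ with the generator of
$E^{s-1,1}$. Then $2z=0$. Also $\alpha_1 z \neq 0$ by Theorem
\ref{thm:ANSS}(d), so $z$ is not divisible by $2$. Hence $z$ generates
$E^{s,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
By (\ref{eq:R}), the cokernel of realization in bidegree $(s,w)$ is the kernel
of the surjection
\[
\partial \colon R_{s,w} \ra K_{s-1,w}.
\]
Suppose that $2w-s=5$ and $s>0$, so that $R_{s,w} \cong E^{s,1}$. If $s=8k+5$
with $k \geq 1$, then both groups have order $2$ by part (c). So realization is
surjective, and it is injective by Theorem \ref{thm:known}. For all other $s$,
part (c) gives $K_{s-1,w}=0$. The cokernel is then $E^{s,1}$, which is
described in Theorem \ref{thm:ANSS}(c).

Finally, let $(s,w) = (6 \cdot 2^t-2, 3 \cdot 2^t+2)$ with $t \geq 2$. Then
$2w-s=6$ and $s-w=4k$ with $k \geq 2$. Realization is injective by part (c).
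Since $s-1 \equiv 1 \pmod 4$, Proposition \ref{prop:R}(d) and Lemma
\ref{lem:2-line} show that $R_{s,w}$ has order at most $4$. On the other hand,
$\kappa(s-1,w)=e(6)=2$, so $K_{s-1,w}$ has order at least $4$ by part (d).
Therefore $\partial$ is bijective, and realization is surjective.
\end{proof}

In terms of Milnor-Witt stems, the description of the kernel reads as follows.

\begin{cor}
\label{cor:MW}
Consider stem $s$ of the $c$th Milnor-Witt stem, and suppose that
$s \leq 2c+6$ or $2s \geq 5c+4$. This holds automatically if $c \leq 10$ or
$s \leq 28$. Then realization fails to be injective if and only if $c>0$,
$c \equiv 3 \pmod 4$, and $s \geq 2c+6$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(c), using that $2w-s=s-2c$ and $5w-3s=2s-5c$. If
both inequalities fail, then $4c+14 \leq 2s \leq 5c+3$. This forces
$c \geq 11$ and $s \geq 29$.
\end{proof}

\begin{table}[ht]
\caption{The order of $K_{s,w}$. A starred entry is the order modulo
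$\eta$-power torsion.}
\label{tab:kernel}
\begin{tabular}{r|ccccccccc}
\toprule
$2w-s$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$ & $13$ & $\geq 14$ \\
\midrule
$s-w=3$ & $2$ & $4$ & $8$ & $8$ & $8$ & $8$ & $8$ & $8$ & $8$ \\
$7$ & $2$ & $4$ & $8$ & $8$ & $16$ & $16$ & $16$ & $16$ & $16$ \\
$11$ & $2$ & $4^*$ & $8$ & $8$ & $8$ & $8$ & $8$ & $8$ & $8$ \\
$15$ & $2$ & $4^*$ & $8^*$ & $8^*$ & $16$ & $16$ & $16$ & $16$ & $32$ \\
\bottomrule
\end{tabular}
\end{table}

\section{Integral homotopy groups}
\label{sec:integral}

We first treat odd primes, and then remove the completions. The second step is
modeled on \cite{HO}; see \cite{GW} for an analogue over algebraically closed
fields.

After inverting $2$, the idempotent $\rho\eta/2$ splits the motivic and
equivariant spheres into plus and minus parts. The elements $\rho$ and $\eta$
are zero on the plus part and invertible on the minus part. By Bachmann's
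theorem \cite{Ba}, taking real points identifies $\rho$-periodic $\R$-motivic
spectra with classical spectra. Geometric fixed points do the same for
$\rho$-periodic equivariant spectra. So realization is an isomorphism on the
minus parts, both before and after completion at an odd prime $p$. Their
$p$-complete homotopy groups are $\hpi_{s-w}$.

\begin{lemma}
\label{lem:plus}
Let $p$ be odd. If $w$ is odd, then the plus parts of $\hpimot_{s,w}$ and
$\hpieq_{s,w}$ are zero. If $w$ is even, then realization on the plus parts is
isomorphic to complex realization $\hpiC_{s,w} \ra \hpi_s$.
\end{lemma}

\begin{proof}
By transfer, the equivariant plus part is the subgroup of $\hpi_s$ that is
fixed by multiplication by $(-1)^w$. The motivic plus part is the
$(p,\eta)$-completion, so it is computed by the mod $p$ Adams spectral sequence
\cite{HKO}. The mod $p$ homology of a point is $\F_p[\tau]$ over $\C$, and it
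is the subring $\F_p[\tau^2]$ over $\R$. The two dual Steenrod algebras are
free over these rings on the same monomials, whose weights are multiples of
$p-1$ (see \cite{HO}). So extension of scalars identifies the real cobar
complex with the part of the complex cobar complex in even weights. Adams
differentials preserve the weight, and the claim follows.
\end{proof}

\begin{prop}
\label{prop:odd}
Let $p$ be odd. The $p$-complete map $\hpimot_{s,w} \ra \hpieq_{s,w}$:
\begin{itemize}
\item
is an isomorphism if $2w-s \leq 4$ and $(s,w) \neq (0,2)$.
\item
has cokernel $E^{s,1}$ if $2w-s=5$.
\item
is injective if $2w-s \leq 6$ or $5w-3s \geq 2$.
\end{itemize}
\end{prop}

\begin{proof}
If $w$ is odd, then the map is an isomorphism by Lemma \ref{lem:plus}. If also
$2w-s=5$, then $E^{s,1}=0$ because $4$ does not divide $s+1$. So we may assume
that $w$ is even and consider complex realization.

The two Adams-Novikov groups in (\ref{eq:tau}) have internal degree $2(w-1)$,
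which is not divisible by $4$. So they vanish, and
$\tau \colon T_{s,w} \ra T_{s,w-1}$ is an isomorphism. By Lemma \ref{lem:T},
the group $T_{s,w}$ is zero on the lines $d \leq 4$, except for $T_{0,2}$, and
it is $E^{s,1}$ on the line $5$. On the line $5$, the map
$\hpi_s \ra T_{s,w-1}$ is onto by Lemma \ref{lem:T}(d) and Theorem
\ref{thm:ANSS}(b). Hence $\hpi_s \ra T_{s,w}$ is onto as well. Since
$\hpiC_{-1,2}=0$, we conclude that $\partial$ vanishes on $T_{s,w}$ whenever
$2w-s \leq 5$. This proves everything except the claim for $5w-3s \geq 2$.

For that claim, recall that the algebraic Novikov and May spectral sequences
\cite[Sections 3.2 and 4.4]{Ra} compute $E^{*,*}$ from
\[
\F_p[q_i] \otimes \Lambda(h_{i,j}) \otimes \F_p[b_{i,j}].
\]
Write $f$ for the Adams-Novikov filtration and $w$ for half of the internal
degree. The generators $q_i$ (with $i \geq 0$), $h_{i,j}$, and $b_{i,j}$ (with
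$i \geq 1$ and $j \geq 0$) have $(f,w)$ equal to
\[
(0,\ p^i-1), \qquad (1,\ p^j(p^i-1)), \qquad (2,\ p^{j+1}(p^i-1)).
\]
They all satisfy $w \geq 3f$, except for the exterior generator $h_{1,0}$ at
$p=3$, which has $w=3f-1$. So $\hpiC_{s,w}C\tau$ vanishes when $5w-3s=3f-w$ is
at least $2$. In this region, every element of $\hpiC_{s,w}$ is therefore
divisible by all powers of $\tau$. Since $\hpiC_{s,w+j}=0$ for large $j$, the
group $\hpiC_{s,w}$ is zero.
\end{proof}

\begin{lemma}
\label{lem:complete}
Let $w \geq 1$. For every prime $p$, the map
$\pimot_{s,w} \otimes \Z_p \ra \hpimot_{s,w}$ is an isomorphism. If $s>w$, then
$\pimot_{s,w}$ is a torsion group.
\end{lemma}

\begin{proof}
There are exact sequences
\[
0 \ra \Ext(\Z/p^\infty,\pimot_{s,w}) \ra \hpimot_{s,w}
\ra \Hom(\Z/p^\infty,\pimot_{s-1,w}) \ra 0.
\]
For $s \leq w$, the claim follows from Morel's calculation.

Let $s>w$. The plus part of $\pimot_{s,w} \otimes \Q$ is a rational motivic
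cohomology group of weight $-w$ \cite[Section 16.2]{CD}, and the minus part is
$\pi_{s-w} \otimes \Q$. Both vanish, so $\pimot_{s,w}$ is torsion.

The group $\hpimot_{s,w}$ is finite. For $p=2$, this follows from (\ref{eq:R})
and Proposition \ref{prop:R}(b). For odd $p$, it follows from Lemma
\ref{lem:plus}, (\ref{eq:T}), and Lemma \ref{lem:T}(b). The $\Hom$ terms above
are torsion-free, so they vanish for all $s>w$. In particular, the $p$-primary
part $A$ of $\pimot_{s,w}$ has no non-zero divisible subgroup. It therefore
embeds in the finite group $\Ext(\Z/p^\infty,A) \cong \hpimot_{s,w}$. So $A$ is
finite, and the embedding is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The source and target are both finitely generated if $s \leq w$, and both
torsion if $s>w$. By Lemma \ref{lem:complete}, the kernel and cokernel can be
computed one prime at a time from the completed maps. Now apply Theorems
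\ref{thm:known} and \ref{thm:main} at the prime $2$, and Proposition
\ref{prop:odd} and Theorem \ref{thm:ANSS}(b) at odd primes. For the statement
modulo $\eta$-power torsion, note that the odd torsion in the kernel lies in
the plus part, where $\eta$ acts as zero.
\end{proof}

\begin{remark}
On the line $5$, the cokernels in stems $1,3,5,\ldots,13$ have orders $2$,
$12$, $2$, $240$, $2$, $504$, and $1$. These values are consistent with the
calculations of Araki and Iriye that are tabulated in \cite{DI}.
\end{remark}

\begin{remark}
\label{rem:sharp}
The excluded wedge cannot be removed from the integral theorem. At $p=3$, the
classes $\alpha_1\beta_1^m$ are non-zero permanent cycles on the Adams-Novikov
$E_2$-page for all $m$, while the corresponding products in $\hpi_*$ vanish for
$m \geq 3$ \cite[Sections 4.4 and 6.4]{Ra}. By Theorem \ref{thm:Ctau} and
Lemmas \ref{lem:plus} and \ref{lem:complete}, the kernel of
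$\pimot_{s,w} \ra \pieq_{s,w}$ contains $3$-torsion in the bidegrees
$(10m+3,6m+2)$ for $m \geq 3$. The first of these lies on the line $7$, and all
of them satisfy $5w-3s=1$. So in Theorem \ref{thm:integral}(c), the bound
$2w-s \leq 6$ is optimal, and so is the slope of the second boundary.
\end{remark}

\end{document}
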